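# Frobenius manifolds of the extended affine Weyl groups of types B and C, by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin, Zhang and Zuo constructed a Frobenius structure on the orbit space of the extended affine Weyl group of type $B_l$ or $C_l$ with an arbitrary marked vertex. We give a short, self-contained proof of their theorem, including polynomiality and uniqueness. Tangent vectors are Laurent polynomials in one variable, and we divide the product of two of them by a twisted derivative of the superpotential. The remainder is the Frobenius product, and the quotient gives the Levi-Civita connection. One integration by parts then yields both the flat coordinates and the potential in closed form. The same proof covers the more general unit fields of Dubrovin, Strachan, Zhang and Zuo.

## 1. Introduction

### 1.1. The theorem

Fix $1\le k\le l$ and put $n=l-k$. The extended affine Weyl group $\widetilde W^{(k)}(C_l)$ acts on $\mathbb C^{l+1}$. We use linear coordinates $\mu_1,\dots,\mu_l,s$. In the notation of [DZZ] they are $\mu_a=2\pi\mathrm i(x_a-x_{a-1})$ and $s=y^{l+1}=2\pi \mathrm i\,x_{l+1}$. Put

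$$
\zeta_a=e^{\mu_a}+e^{-\mu_a}+2,\qquad y^j=e^{\min(j,k)s}\,\sigma_j(\zeta_1,\dots,\zeta_l)\quad(1\le j\le l),
$$

where $\sigma_j$ is the $j$-th elementary symmetric polynomial.

The orbit space $\mathcal M$ is the affine space with coordinates $y^1,\dots,y^l,e^s$. This description comes from a Chevalley-type theorem (see [DSZZ, §2]). As in [DZZ], it is part of the setting, and we make no other use of it.

Let $g$ be the symmetric bivector (contravariant metric) induced in the coordinates $(y,s)$ by

$$
g(d\mu_a,d\mu_b)=-\delta_{ab},\qquad g(d\mu_a,ds)=0,\qquad g(ds,ds)=1/k. \tag{1}
$$

In the coordinates $(y,s)$, define

$$
e=\frac{\partial}{\partial y^k},\qquad 
E=\sum_{j=1}^l\frac{\min(j,k)}{k}\,y^j\frac{\partial}{\partial y^j}+\frac1k\frac{\partial}{\partial s},\qquad 
\eta^*=\mathcal L_e\,g .
$$

We work on the following covering of $\mathcal M\setminus\{e^sy^l=0\}$, with the following ring of functions:

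$$
M=\{(y,s,\tau):\ \tau^{2n}=y^l\neq0\},\qquad R=\mathbb C[y^1,\dots,y^l,e^s,\tau,\tau^{-1}].
$$

If $n=0$, take $M=\mathbb C^{l+1}$ and omit $\tau$ everywhere. Finally, put

$$
d_j=\frac jk\quad(1\le j\le k),\qquad d_j=\frac{2(l-j)+1}{2n}\quad(k<j\le l),\qquad d_{l+1}=0 .
$$

These are the numbers $\tilde d_j$ of [DZZ]. Apart from $d_k=1$ and $d_{l+1}=0$, they all lie strictly between $0$ and $1$.

A *Frobenius structure of charge $d$* [Du] consists of a flat metric $\eta$ with Levi-Civita connection $\nabla$, a commutative associative product $\circ$ on tangent vectors with unit $e$, and a vector field $E$, such that:

- the tensors $c(X,Y,Z)=\eta(X\circ Y,Z)$ and $\nabla c$ are symmetric;
- $\nabla e=0$, $\ \nabla\nabla E=0$, $\ \mathcal L_E\circ=\circ$, and $\mathcal L_E\eta=(2-d)\eta$.

Its *intersection form* is the bivector that sends a covector $\xi$ to $E\circ\eta^{-1}\xi$. A *potential* is a function whose third derivatives in flat coordinates are the components of $c$.

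**Theorem.** *The bivector $\eta^*$ is nondegenerate on $M$. Let $\eta$ be its inverse.*

**(a)** *The metric $\eta$ has global flat coordinates $t^1,\dots,t^{l+1}$ on $M$, with $t^{l+1}=s$, and with $t^l=\tau$ if $n>0$. They satisfy $R=\mathbb C[t^1,\dots,t^l,\tau^{-1},e^{t^{l+1}}]$ and*

$$
e=\frac{\partial}{\partial t^k},\qquad E=\sum_{j=1}^l d_jt^j\frac{\partial}{\partial t^j}+\frac1k\frac{\partial}{\partial t^{l+1}}. \tag{2}
$$

**(b)** *There is a unique Frobenius structure with metric $\eta$, unit $e$, Euler field $E$ and intersection form $g$. It has charge $1$ and descends to $\mathcal M\setminus\{e^sy^l=0\}$.*

**(c)** *It has a potential $F\in\frac12(t^k)^2t^{l+1}+R$. Thus $F-\frac12(t^k)^2t^{l+1}$ is a polynomial in $t^1,\dots,t^l,1/t^l,e^{t^{l+1}}$.*

This is the main theorem of [DZZ] (Theorem 4.3 there), together with the existence of the flat coordinates in which it is stated. Flat coordinates of a given positive degree are unique up to linear combinations, so the statement does not depend on their normalisation.

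We have written two details as in the later version [DSZZ]. The locus $e^s=0$, where $t^{l+1}$ is undefined, is removed explicitly. The last coefficient of $E$ is $1/k$; it is misprinted as $1$ in the theorem of [DZZ], although the example with $k=2$ there is correct.

### 1.2. Previous results

Dubrovin and Zhang [DZ] treated all vertices in type $A$, and one distinguished vertex in every other type. The theorem above is due to Dubrovin, Zhang and Zuo [DZZ]. The strongest version I know is Main Theorem 1 of Dubrovin, Strachan, Zhang and Zuo [DSZZ], which allows $l-k+1$ choices of the unit field.

The proof in [DZZ] has five stages, and [DSZZ, §3] follows the same general plan.

1. Compute $g$ and its Christoffel symbols, and apply a lemma on flat pencils [Du, Appendix D].
2. Compute the matrix of $\eta^*$ and its determinant.
3. Simplify that matrix by three changes of coordinates. One is imported from [DZ], and another requires solving a quadratic recursion.
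4. Obtain the flat coordinates from a singular system of linear differential equations.
5. Reconstruct the potential by an argument from [DZ], and deduce associativity from the theory of flat pencils.

The paper [DSZZ] also proves that the result is locally isomorphic to a Landau–Ginzburg model, using a refinement of the theory of Hurwitz spaces [Du, Lecture 5]. Brini and van Gemst [BG] give such models, with flat coordinates and potentials, in all Dynkin types for the vertices of [DZ]. Related generalized Frobenius structures are constructed in [JLTZ], again by flat pencils.

### 1.3. What is new

The contribution of this paper is the proof. It starts from the product, so associativity is automatic. It then rests on two identities.

- The algebraic identity (8) shows at once that $\eta^*$ is invertible, that its inverse is invariant under the product, and that $g$ is the intersection form. It also identifies the Levi-Civita connection.
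- The integration by parts (11) gives the flat coordinates for one value of a parameter and the potential for the next value. Polynomiality is read off from binomial series.

The proof uses no flat pencils, Hurwitz spaces, canonical coordinates or semisimplicity, and it solves no differential equation. No result of [DZ], [DZZ] or [DSZZ] enters it.

The ingredients have known sources.

- The function $\lambda$ below is the superpotential of [DSZZ], in the variable $u=-4\cos^2\varphi$.
- Formula (5) for $g$, which we derive afresh, is a rewriting of the generating function in [DZZ, Lemma 2.2]. That a Bezoutian inverts a residue pairing is classical.
- Jacobi rings and residues of fractional powers are standard in Landau–Ginzburg theory [DVV], [Du]. Arsie and Lorenzoni [AL] use twisted versions of both for finite reflection groups.
- The connection (7) adapts Losev's "contact term" for polynomial superpotentials [Lo].
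- Identity (11) is a one-variable form of the Gauss–Manin equations of K. Saito [Sa].

Section 2 contains the whole proof. Section 3 treats type $B_l$ and the other unit fields of [DSZZ], and evaluates the constant matrix of $\eta$.

## 2. Proof of the theorem

### 2.1. The two bivectors are Bezoutians

Attach to each point of $M$ the Laurent polynomial

$$
\lambda(u)=e^{ks}u^{-n}\prod_{a=1}^l(u+\zeta_a)
=(e^su)^k+\sum_{j=1}^k y^j(e^su)^{k-j}+\sum_{j=k+1}^l y^ju^{k-j}. \tag{3}
$$

This is a local biholomorphism from $M$ to the vector space $T=\operatorname{span}(u^{-n},\dots,u^k)$. We therefore identify a tangent vector $X$ with the element $X(u)=\partial_X\lambda(u)$ of $T$. Here $\partial_X$ is the derivative along $X$ with $u$ held fixed. Then

$$
e=1,\qquad E=\lambda,\qquad [u^k]X=ke^{ks}\,ds(X), \tag{4}
$$

where $[u^k]$ denotes the coefficient of $u^k$.

The covectors $d\lambda(v):X\mapsto X(v)$, for $v\ne0$, span the cotangent space. A symmetric bivector is an element $B(u,v)$ of $T\otimes T$. It sends $d\lambda(v)$ to the vector $B(\cdot,v)$.

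A prime denotes $d/du$. Put

$$
q(u)=u(u+4),\qquad W=q\lambda',\qquad \Delta f=\frac{f(u)-f(v)}{u-v}.
$$

For $X\in T$ define the Bezoutian

$$
B_X(u,v)=\frac{W(u)X(v)-W(v)X(u)}{u-v}.
$$

It lies in $T\otimes T$, because $u^nW$ and $u^nX$ are polynomials of degree at most $l+1$. We claim that

$$
g=B_\lambda,\qquad \eta^*=B_1=\Delta W. \tag{5}
$$

Since $(d\zeta_a/d\mu_a)^2=q(-\zeta_a)$, formulas (1) and (3) give

$$
\frac{g(u,v)}{\lambda(u)\lambda(v)}=k-\sum_a\frac{q(-\zeta_a)}{(u+\zeta_a)(v+\zeta_a)} .
$$

The right side equals $\Delta(W/\lambda)$, because

$$
\frac W\lambda=q(u)\Big(\sum_a\frac1{u+\zeta_a}-\frac nu\Big)=ku+\text{const}+\sum_a\frac{q(-\zeta_a)}{u+\zeta_a}.
$$

Hence $g=B_\lambda$. The flow of $e$ adds a constant to $\lambda$ and leaves $W$ unchanged, so $\mathcal L_eg=B_1$. This proves (5).

### 2.2. Division with remainder

Let $A=\mathbb C[u,u^{-1}]$ if $n>0$, and $A=\mathbb C[u]$ if $n=0$. We claim that $A=T\oplus WA$.

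For $n=0$ this is Euclidean division. For $n>0$, both extreme coefficients of

$$
W=ke^{ks}u^{k+1}+\dots-4n\,y^lu^{-n}
$$

are nonzero. Subtracting multiples of $W$ therefore removes all exponents above $k$, and then all exponents below $-n$. The sum is direct because the extreme exponents of a nonzero multiple of $W$ differ by more than $l$.

For $X,Y\in T$ we can thus write, uniquely,

$$
XY=X\circ Y+W\,K(X,Y),\qquad X\circ Y\in T,\quad K(X,Y)\in A. \tag{6}
$$

Both terms are symmetric and bilinear in $X,Y$, and holomorphic on $M$. The product $\circ$ is that of the ring $A/WA$. It is therefore commutative and associative, with unit $e=1$.

By (6), the exponents of $K(X,Y)$ lie between $-n$ and $k-1$. The operator

$$
Df=qf'+\tfrac12q'f=\sqrt q\,(\sqrt q\,f)'
$$

sends $u^r$ to a combination of $u^r$ and $u^{r+1}$, so $DK(X,Y)\in T$. Hence

$$
\nabla_XY=\partial_XY-DK(X,Y) \tag{7}
$$

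defines a torsion-free connection on $M$. Since $K(X,1)=0$, we have $\nabla e=0$.

**Lemma 1.** *The form $\eta(X,Y):=ds(X\circ Y)$ is inverse to $\eta^*$. Its Levi-Civita connection is $\nabla$. Moreover, $g\,\xi=E\circ\eta^*\xi$ for every covector $\xi$.*

*Proof.* Multiplying by $u-v$ verifies the identity

$$
X(u)\,B_1(u,v)=B_X(u,v)+W(u)\,\Delta X. \tag{8}
$$

For fixed $v$, this is an instance of the division (6). So

$$
X\circ B_1(\cdot,v)=B_X(\cdot,v),\qquad K\big(X,B_1(\cdot,v)\big)=\Delta X .
$$

Taking $X=E=\lambda$ and using (5) gives the last assertion.

Next, $[u^k]B_X=ke^{ks}X(v)$. By (4), this says that $\eta(X,B_1(\cdot,v))=X(v)$. Hence $\eta(X,\eta^*\xi)=\xi(X)$ for every covector $\xi$, which is the first assertion.

It remains to show that $\nabla B_1=0$. Apply (7) to each tensor factor of the symmetric bivector $B_1=\Delta(q\lambda')$. This gives

$$
\nabla_XB_1=\Delta(qX')-(D_u+D_v)\Delta X,
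$$

where $D_u$ and $D_v$ denote $D$ acting in $u$ and in $v$. By the Leibniz rule,

$$
(D_u+D_v)\Delta X=\Delta(qX')+\Big(\frac{q'(u)+q'(v)}2-\frac{q(u)-q(v)}{u-v}\Big)\Delta X .
$$

The bracket vanishes because $q$ is quadratic. ∎

It follows that $c(X,Y,Z)=ds(X\circ Y\circ Z)$ is symmetric, and that $ds=\eta(e,\cdot)$ is parallel.

The flow of $E$ rescales $\lambda$. It preserves the ideal $WA$, and hence the map $\circ:T\times T\to T$. So for constant $X,Y\in T$, the operator $[E,\cdot\,]$ acts as $-1$ on each of $X$, $Y$ and $X\circ Y$. Together with $\mathcal L_E\,ds=0$, this gives

$$
\mathcal L_E\circ=\circ,\qquad \mathcal L_E\eta=\eta,\qquad \mathcal L_Ec=2c. \tag{9}
$$

### 2.3. One integration by parts

For $1\le j\le l$ and $r\in\mathbb Z$, put

$$
I^j_r=\frac1{2\pi \mathrm i}\oint_{C_j}\lambda^{d_j+r}\,\frac{du}{\sqrt q}.
$$

For $j\le k$, the contour $C_j$ is a large circle. For $j>k$, it is a small circle about $0$, traversed twice. Both are oriented counterclockwise.

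To fix the branches, set $z=e^{-s}/u$ and rewrite (3) in two ways:

$$
\lambda=z^{-k}\Big(1+\sum_{i=1}^l a_iz^i\Big)=\tau^{2n}u^{-n}\Big(1+\sum_{i=1}^l b_iu^i\Big).
$$

The second form is used only if $n>0$. All the $a_i$ and $b_i$ lie in $R$. Also $a_i=y^i$ for $i\le k$, and $b_i=y^{l-i}/y^l$ for $i<n$.

Take $\sqrt q=u(1+4/u)^{1/2}$ near $\infty$ and $\sqrt q=2u^{1/2}(1+u/4)^{1/2}$ near $0$, and expand all powers by the binomial series. The integrands are then single-valued Laurent series, and

$$
\begin{aligned}
I^j_r&=[z^{j+rk}]\ \Big(1+\sum a_iz^i\Big)^{d_j+r}(1+4e^sz)^{-1/2} &&(1\le j\le k),\\
I^{l-p}_r&=\tau^{2p+1+2rn}\,[u^{p+rn}]\ \Big(1+\sum b_iu^i\Big)^{d_{l-p}+r}(1+u/4)^{-1/2} &&(0\le p<n).
\end{aligned}\tag{10}
$$

In particular, $I^j_r\in R$ for all $r$, and $I^j_{-1}=\delta_{jk}$.

Write $\nabla df(X,Y)=\partial_X\partial_Yf-df(\nabla_XY)$ for the Hessian of a function $f$.

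**Lemma 2.** *For all $j$ and $r$,*

$$
\nabla dI^j_r(X,Y)=(d_j+r)\,dI^j_{r-1}(X\circ Y). \tag{11}
$$

*Proof.* Put $\nu=d_j+r$. Locally on $M$ the contour can be kept fixed. Differentiating under the integral and using (7), we get

$$
\nabla dI^j_r(X,Y)=\frac{\nu}{2\pi \mathrm i}\oint\Big((\nu-1)\lambda^{\nu-2}XY+\lambda^{\nu-1}DK\Big)\frac{du}{\sqrt q},
$$

where $K=K(X,Y)$. Substitute $XY=X\circ Y+q\lambda'K$. The term containing $X\circ Y$ is the right side of (11). The terms containing $K$ add up to $(\lambda^{\nu-1}\sqrt q\,K)'\,du$, whose integral vanishes. ∎

### 2.4. Conclusion

**Flat coordinates (the case $r=0$).** Put

$$
t^j=I^j_0\quad(1\le j\le l),\qquad t^{l+1}=s .
$$

Since $I^j_{-1}$ is constant, (11) shows that $dt^j$ is parallel. We have already seen that $ds$ is parallel.

By (10), $t^l=\tau$ if $n>0$, and

$$
\begin{aligned}
t^j&=d_j\,y^j+(\text{a polynomial in }y^1,\dots,y^{j-1},e^s) &&(1\le j\le k),\\
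\tau^{-2p-1}\,t^{l-p}&=d_{l-p}\,b_p+(\text{a polynomial in }b_1,\dots,b_{p-1}) &&(1\le p<n).
\end{aligned}
$$

Both systems are triangular, and $y^{l-p}=\tau^{2n}b_p$. Solving them expresses each $y^j$ as a polynomial in $t^1,\dots,t^l,\tau^{-1},e^s$. So the $t^\alpha$ are global coordinates on $M$, they are flat, and $R=\mathbb C[t^1,\dots,t^l,\tau^{-1},e^s]$.

From $e=1$ and $E=\lambda$ we get $\partial_et^j=d_jI^j_{-1}=\delta_{jk}$ and $\partial_Et^j=d_jt^j$. This gives (2), and hence $\nabla\nabla E=0$. Part (a) is proved.

**The potential (the case $r=1$).** Greek indices now run from $1$ to $l+1$ and refer to the flat coordinates. They are lowered with $\eta$, and repeated upper and lower indices are summed. Write $\partial_\alpha\circ\partial_\beta=c_{\alpha\beta}^\gamma\partial_\gamma$, and put

$$
h^j=\frac{I^j_1}{1+d_j}\in R\quad(1\le j\le l),\qquad h^{l+1}=\tfrac12\eta_{\alpha\beta}t^\alpha t^\beta .
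$$

Then

$$
c^\gamma_{\alpha\beta}=\partial_\alpha\partial_\beta h^\gamma .
$$

For $\gamma\le l$ this is (11), and for $\gamma=l+1$ it is the definition of $\eta$. So $\partial_\delta c_{\alpha\beta\gamma}$ is symmetric in $\delta,\alpha,\beta$. Since $c$ is symmetric, $\nabla c$ is totally symmetric.

All the axioms are now verified. The charge is $1$ by (9), and the intersection form is $g$ by Lemma 1. The structure descends to the orbit space because $\circ$, $\eta$, $e$ and $E$ are expressed in terms of $\lambda$ and $ds$ alone.

A potential is

$$
\boxed{\,F=\tfrac12\,\eta_{\alpha\beta}\,E^\alpha h^\beta\,} \tag{12}
$$

Indeed, by (2), the symmetry of $\nabla c$, and (9),

$$
2\,\partial_\alpha\partial_\beta\partial_\gamma F=(d_\alpha+d_\beta+d_\gamma+\partial_E)\,c_{\alpha\beta\gamma}=(\mathcal L_Ec)_{\alpha\beta\gamma}=2c_{\alpha\beta\gamma}.
$$

Since $\mathcal L_E\eta=\eta$, the constant $\eta_{\alpha\beta}$ vanishes unless $d_\alpha+d_\beta=1$. Also $\eta_{k,l+1}=ds(\partial_{l+1})=1$. Hence $\eta_{\alpha,l+1}=\delta_{\alpha k}$, and $h^{l+1}\in t^kt^{l+1}+R$. In (12), the function $h^{l+1}$ is multiplied by $\frac12E^k=\frac12t^k$, and all other terms lie in $R$. This proves (c).

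**Uniqueness.** Let $\tilde c$ be the cubic tensor of any Frobenius structure with the same $\eta$, $e$, $E$ and $g$, on any open subset of $M$. By the definition of the intersection form,

$$
\eta_{\alpha\rho}\eta_{\beta\sigma}g^{\rho\sigma}=E^\delta\tilde c_{\alpha\beta\delta}.
$$

Differentiate, and use the symmetry of $\nabla\tilde c$ and the relation $\mathcal L_E\tilde c=2\tilde c$:

$$
\partial_\gamma\big(\eta_{\alpha\rho}\eta_{\beta\sigma}g^{\rho\sigma}\big)=(d_\gamma+\partial_E)\,\tilde c_{\alpha\beta\gamma}=(2-d_\alpha-d_\beta)\,\tilde c_{\alpha\beta\gamma}.
$$

This determines $\tilde c_{\alpha\beta\gamma}$ unless $\alpha=\beta=k$. In that case $\tilde c_{kk\gamma}=\eta_{k\gamma}$, because $\partial_k$ is the unit. So $\tilde c=c$. This completes the proof of (b) and of the theorem. ∎

## 3. Complements

### 3.1. Type $B_l$

This case reduces to $C_l$, as observed in [DZZ, §6]. Let $\mu_a/2\pi \mathrm i$ be the standard orthonormal coordinates for $B_l$. Put $s=2\pi \mathrm i\,x_{l+1}$ if $k<l$, and $s=\pi \mathrm i\,x_{l+1}$ if $k=l$.

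The metric in the extra direction is $g(dx_{l+1},dx_{l+1})=-1/(4\pi^2|\omega_k|^2)$. The fundamental weight $\omega_k$ has $|\omega_k|^2=k$ for $k<l$, and $|\omega_l|^2=l/4$. In both cases the metric is again (1).

The coordinates on the $B_l$ orbit space are $s$, the same functions $y^1,\dots,y^{l-1}$, and

$$
e^{ks/2}\prod_a\big(e^{\mu_a/2}+e^{-\mu_a/2}\big),
$$

whose square is $y^l$. Where $y^l\ne0$, this coordinate space is an unramified double cover of the one for $C_l$, with the same $g$. The theorem pulls back to it.

### 3.2. The other unit fields

Let $0\le m\le l-k$, and now put

$$
n=l-k-m,\qquad \Pi=u^n(u+4)^m,\qquad P=e^{ks}\prod_a(u+\zeta_a).
$$

Define $e$ by $\partial_eP=\Pi$, and keep $g$ and $E$. These are the unit fields of [DSZZ, Main Theorem 1], whose variable is our $u+2$.

Put $\lambda=P/\Pi$. Require its poles at $0$ and $-4$ to have exact orders $n$ and $m$. Write the leading coefficients, in the local variables $u$ and $-4-u$, as $\tau^{2n}$ and $\tilde\tau^{2m}$. Define $M$ and $R$ by adjoining $\tau^{\pm1}$ and $\tilde\tau^{\pm1}$. If $n$ or $m$ is zero, omit the corresponding condition and root.

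**Proposition.** *The theorem holds for this $e$, with the following change. The coordinates $t^{k+1},\dots,t^l$ form two groups, of degrees $\frac{2p+1}{2n}$ $(0\le p<n)$ and $\frac{2p+1}{2m}$ $(0\le p<m)$. The coordinates with $p=0$ are $\tau$ and $\tilde\tau$, and $R=\mathbb C[t^1,\dots,t^l,\tau^{-1},\tilde\tau^{-1},e^s]$.*

*Proof.* Take $T=\{f/\Pi:\ f\in\mathbb C[u],\ \deg f\le l\}$ and $A=\mathbb C[u,1/\Pi]$. Read $[u^k]$ in the expansion at infinity. Three points of Section 2 need checking.

*Formula (5).* We have $q\Pi'/\Pi=(l-k)u+\text{const}$. So the partial fraction expansion of $W/\lambda$ has the same form as before.

*Division.* The operator $q\,d/du$ preserves the order of a pole at $0$ or $-4$. Hence $\Pi W$ is a polynomial prime to $\Pi$. It has degree $l+1$ and leading coefficient $ke^{ks}$. It follows that $B_X\in T\otimes T$, that $A/WA=\mathbb C[u]/(\Pi W)$, and that $A=T\oplus WA$. By (6), the quotient $K$ has poles of orders at most $n$, $m$, $k-1$ at $0$, $-4$, $\infty$ respectively. So $DK\in T$.

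*Coordinates.* At infinity, the series $1+\sum a_iz^i$ is multiplied by $(1+4e^sz)^{-m}$. This preserves the triangular form of $t^1,\dots,t^k$. At $0$, formula (10) holds with $b_i\in R$ the normalised Laurent coefficients of $\lambda$. The substitution $u\mapsto-4-u$ preserves $q$ and gives the same formula at $-4$, with $m,\tilde\tau$ in place of $n,\tau$.

The $l-k$ functions $t^j$ attached to the finite poles are thus triangularly related to the coefficients of the two principal parts of $\lambda$. Now decompose $\sum_{j>k}y^ju^{l-j}/\Pi$ into partial fractions. This shows that those coefficients are obtained from $y^{k+1},\dots,y^l$ by an invertible constant matrix, up to adding polynomials in $y^1,\dots,y^k,e^s$. So the $t^\alpha$ are again global coordinates, and $R$ is as stated.

The rest of Section 2 applies without change. ∎

### 3.3. The constants in the potential

We return to $m=0$. The values of $\eta^{\alpha\beta}$ were not needed above, but they make (12) fully explicit. Put $j^*=k-j$ for $j<k$, and $j^*=k+l+1-j$ for $k<j\le l$. Up to symmetry, the nonzero entries are

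$$
\eta^{k,l+1}=1,\qquad \eta^{jj^*}=k\,d_jd_{j^*}\quad(j<k),\qquad \eta^{jj^*}=4n\,d_jd_{j^*}\quad(k<j\le l).
$$

To see this, recall that an entry vanishes unless $d_\alpha+d_\beta=1$. The map $\tau\mapsto-\tau$ preserves $\eta$, fixes $t^1,\dots,t^k$, and changes the signs of $t^{k+1},\dots,t^l$. So these two groups of coordinates are orthogonal, and only the listed entries can be nonzero. We know that $\eta^{k,l+1}=1$. By (5), the others are

$$
\eta^{jj^*}=\frac{d_jd_{j^*}}{(2\pi \mathrm i)^2}\oint_{C_j}\oint_{C_{j^*}}\frac{\lambda(u)^{d_j-1}\lambda(v)^{d_{j^*}-1}\,\Delta W}{\sqrt{q(u)}\sqrt{q(v)}}\,dv\,du .
$$

Evaluate this constant at a point with $s=0$ and $\tau=1$. The leading homogeneous part of the integrand is

$$
k\,u^{-j^*-1}v^{-j-1}\,\frac{u^{k+1}-v^{k+1}}{u-v}\quad\text{at }\infty,\qquad
-n\,u^{l-j^*}v^{l-j}\,\frac{u^{-n}-v^{-n}}{u-v}\quad\text{at }0 .
$$

In both cases it has total degree $-2$, so no other part contributes. The coefficient of $u^{-1}v^{-1}$ is $k$ in the first case and $n$ in the second. The doubled contours supply the factor $4$.

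### 3.4. An example

For $l=3$ and $k=1$ we have $\lambda=e^su+y^1+y^2/u+y^3/u^2$ and $\tau^4=y^3$. Formula (10) gives

$$
t^1=y^1-2e^s,\qquad t^2=\frac{3}{4\tau}\Big(y^2-\frac{y^3}6\Big),\qquad t^3=\tau,\qquad h^1=\tfrac12(t^1)^2+e^sy^2+e^{2s}.
$$

These are the flat coordinates of [DZZ, Example 5.1], up to the factor $\frac34$ in $t^2$. The function $h^1$ is the derivative with respect to $t^4=s$ of the potential displayed there.
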